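# Real trigonal curves of type I and real-rooted polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev, Itenberg, and Zvonilov proved that a maximally inflected real trigonal curve of type I over the rational base is determined, up to fiberwise equivariant deformation, by its real part. We give a short proof that uses no dessins d'enfants or other graphs. An explicit stretching turns the curve into a rational function with three totally real fibers. The functions whose three fibers are ordered in a given way form a connected space, by an elementary induction on the degree.

## 1. Introduction

This paper is a complement to [4], where A. Degtyarev, I. Itenberg, and V. Zvonilov classified the maximally inflected real trigonal curves of type I in rational ruled surfaces. Recall that a real curve is of *type I* if its real part divides it into two halves, which are interchanged by the conjugation. A trigonal curve is *maximally inflected* if it is nonsingular and its projection to the base has only simple real critical points.

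The proof in [4] starts from the correspondence between curves and dessins, due to S. Orevkov [7] and to Degtyarev, Itenberg, and V. Kharlamov [3]. It labels the dessins, lists their local configurations, reduces them to skeletons, and compares the elementary moves of the two kinds of graphs. Zvonilov [8] later applied the same method to curves of type II. Skeletons also describe curves over a base of positive genus, which we do not consider. Our purpose is to show that the theorem over the rational base needs none of these constructions.

Everywhere below, $\Sigma\to\mathbb P^1$ is a real geometrically ruled surface with nonempty real part and with the exceptional section $E$, $E^2=-d<0$. A *fiberwise homeomorphism* of $\Sigma_{\mathbb R}$ takes fibers to fibers and preserves $E_{\mathbb R}$. The last condition is tacit in [4] and cannot be omitted, see Subsection 4.4.

### 1.1. Principal results

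We prove the following statement, which is Theorem 1.1.2 in [4].

**1.1.1. Theorem.** *Let $C',C''\subset\Sigma$ be maximally inflected real trigonal curves of type I. Let $h$ be a fiberwise homeomorphism of $\Sigma_{\mathbb R}$, isotopic to the identity, such that $h(C'_{\mathbb R})=C''_{\mathbb R}$. Then $h$ is realized by a fiberwise equivariant deformation: there are a path $C_t\subset\Sigma$ of maximally inflected curves from $C'$ to $C''$ and a path $h_t$ of fiberwise homeomorphisms from $\mathrm{id}$ to $h$ such that $h_t(C'_{\mathbb R})=(C_t)_{\mathbb R}$.*

Fix four distinct points $a,b,c,s\in\mathbb P^1_{\mathbb R}$. Consider a real rational function $f$ with $f(\infty)=s$ such that all preimages of $a,b,c$ are real and of multiplicity at most two. Call these preimages $x_1<\dots<x_m$ the *marked points*. The *word* of $f$ is the sequence of the letters $f(x_i)$, where a double point is recorded as $a^2$, $b^2$, or $c^2$. Denote by $N(w)$ the space of functions with the word $w$.

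**1.1.2. Theorem.** *Each nonempty space $N(w)$ is path connected.*

To deduce Theorem 1.1.1, we assign to a curve a function whose word can be read off the real part, and we convert a path of functions back into a path of curves. The only non-elementary result that we quote is the measurable Riemann mapping theorem.

### 1.2. Contents of the paper

In Section 2, we apply the maximum principle to a ratio formed from the three sheets of a curve. This replaces the study of labelled dessins. Section 3, which is independent of Section 2, contains the proof of Theorem 1.1.2. In Section 4, we introduce the stretching and prove Theorem 1.1.1.

### 1.3. Acknowledgments

Several ideas are borrowed. The distinguished sheet of a curve of type I, the description of real fibers as collinear triples or isosceles triangles, and the terms *zigzag* and *jump* come from [4]. The recovery of a curve from a topological model of its $j$-invariant goes back to [7] and [3], and the form in which we use it is standard quasiconformal surgery.

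The linear family in Subsection 3.2 is a variant of Laguerre's polar derivative, and the induction there follows the pattern of Newman's diamond lemma. The vector field in Subsection 3.3 is Loewner's; for its action on real rational functions, see [2]. Related spaces of real rational functions are studied in [5] and [6] by means of graphs.

## 2. Trigonal curves of type I

In this section, we fix the notation and describe a curve of type I by a bounded holomorphic function on the half-plane.

### 2.1. Real trigonal curves

The complement $\Sigma\smallsetminus E$ is the total space of $\mathcal O(d)$. After a real shift along the fibers, which is connected to the identity by such shifts, a real trigonal curve is given by
$$y^3-3P(x)\,y+2Q(x)=0 .$$
Here $P$ and $Q$ are real binary forms of degrees $2d$ and $3d$, written in an affine coordinate $x$. The curve is maximally inflected if and only if the form $\Delta=P^3-Q^2$ has $6d$ distinct real roots. We call them the *branch points*. They divide $\mathbb P^1_{\mathbb R}$ into *arcs*. Over an arc, the equation has three real roots if $\Delta>0$ and one if $\Delta<0$.

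An arc on which $Q$ changes sign an odd number of times is called a *zigzag* if $\Delta>0$ and a *jump* if $\Delta<0$. Over a branch point, the equation is $(y-r)^2(y+2r)=0$ with $Q=r^3\ne0$. Thus, the sign of $Q$ there tells whether the double root is above or below the simple one. It follows that a fiberwise homeomorphism matching the real parts of two curves takes zigzags to zigzags and jumps to jumps.

### 2.2. The ratio of the sheets

Let $C$ be maximally inflected and of type I. Denote by $H$ the open upper half-plane and by $\bar H$ its closure in $\mathbb P^1$. The roots of the equation form three holomorphic sections over $H$. They are continuous on $\bar H$ and extend analytically across each arc.

Each of these three sheets lies in one half of $C$. Denote by $y_1,y_2$ two sheets lying in the same half, and by $y_0$ the remaining one. Over an arc with $\Delta<0$, the two conjugate roots lie in different halves, so one of them is $y_0$. Each branch point is an end of such an arc, and it is the conjugate roots that merge there. Hence $\delta=y_1-y_2$ does not vanish on $\bar H$, and
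$$g=3y_0/\delta$$
is a continuous function $\bar H\to\mathbb C$, holomorphic away from the branch points. Vieta's formulas give
$$(g-1)\delta=2(y_0-y_1),\qquad (g+1)\delta=2(y_0-y_2),\tag{1}$$
$$36P=\delta^2(g^2+3),\qquad 216\,Q=\delta^3g(9-g^2).\tag{2}$$

By (1), one has $g=\pm1$ precisely at the branch points. Near such a point $x_0$, the function $g$ is a univalent holomorphic function of $\sqrt{x-x_0}$.

On an arc with $\Delta>0$, the function $g$ is real. On an arc with $\Delta<0$, the real root is $y_1$ or $y_2$, and it is equidistant from the other two. So, by (1), this arc is mapped into one of the circles $|z\mp1|=2$. Let $K$ be the union of the two closed disks bounded by these circles. The *outer part* of either circle is its intersection with $\partial K$; its ends are $\pm i\sqrt3$.

**2.2.1. Lemma.** *One has $g(H)\subset\operatorname{Int}K$. If $x\in\partial H$ and $g(x)\in\partial K$, then $x$ is not a critical point of $g$.*

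*Proof.* The set $g(H)$ is open and bounded, and its boundary lies in $g(\partial H)\subset K\cup\mathbb R$. Both components of $\mathbb C\smallsetminus(K\cup\mathbb R)$ are unbounded, so they miss $g(H)$. This proves the first assertion. If $x$ were critical, $g(H)$ would meet every small open sector with the vertex $g(x)$. But one such sector is disjoint from $K$. ∎

**2.2.2. Lemma.** *Assume that $g=\varepsilon\in\{\pm1\}$ at the beginning of an arc.*

1. *At the other end, $g=-\varepsilon$ if the arc is a zigzag, and $g=\varepsilon$ otherwise.*
2. *If the arc is a jump, then $g$ traverses the outer part of the circle $|z+\varepsilon|=2$ exactly once, counterclockwise and with nonzero speed. Otherwise, the image of the arc misses $\partial K$.*

*Furthermore, $C$ has at least one jump.*

*Proof.* Let $\Delta>0$ on the arc. Then $-3\le g\le3$. A value $\pm3$ would be an extremum, which is excluded by Lemma 2.2.1. Since $\delta$ is real and nonzero, (2) shows that $Q$ changes sign exactly when $g$ does.

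Let $\Delta<0$. Then $g$ moves along the circle $|z+\varepsilon|=2$, which does not contain $-\varepsilon$. So it starts and ends at $\varepsilon$, and it avoids $\varepsilon$ in between. On the outer part, the speed is nonzero by Lemma 2.2.1, and the motion is counterclockwise because $g(H)$ lies to the left. As the circle punctured at $\varepsilon$ is an interval, the outer part is either missed or traversed once. By (2), the form $Q$ has no zero on the arc in the former case, and one simple zero, at $g=-3\varepsilon$, in the latter.

Finally, the real form $P$ has a root in $\bar H$. There $g=\pm i\sqrt3\in\partial K$, so this root lies in a jump. ∎

### 2.3. The strip

The map $z\mapsto\sqrt3\tan(\pi z/6)$ takes the strip $|\operatorname{Re}z|<2$ conformally onto $\operatorname{Int}K$. It fixes $\pm1$, and it takes $\pm2$ to $\pm3$ and the ends $\pm i\infty$ of the strip to $\pm i\sqrt3$. The line $\operatorname{Re}z=-2\varepsilon$ goes to the outer part of the circle $|z+\varepsilon|=2$, and the line $\operatorname{Re}z=\varepsilon$ goes to the rest of this circle.

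Define a map $\psi=\psi_C$ from $\bar H$ to the closed strip, with the two ends added, by $g=\sqrt3\tan(\pi\psi/6)$. Then (2) and the triple angle formula give
$$Q^2/P^3=\sin^2(\pi\psi/2).\tag{3}$$

## 3. Words

In this section, we prove Theorem 1.1.2, first for words without double letters and then in general.

### 3.1. Triples of polynomials

After a real Möbius transformation of the target, we can assume that $s=0$ and that $a,b,c$ are finite. Write $f=U/V$ in lowest terms, with $V$ monic of degree $n$ and $\deg U<n$. The marked points are the roots of the monic polynomials
$$p_a=V-U/a,\qquad p_b=V-U/b,\qquad p_c=V-U/c .$$
They satisfy
$$p_c=\lambda p_a+(1-\lambda)p_b,\tag{4}$$
where $\lambda\ne0,1$ depends on $a,b,c$ only.

By a *triple* $p$ we mean three real monic polynomials of the same degree satisfying (4). A root of two of them is a root of all three. The triples without common roots correspond bijectively to the real rational functions vanishing at $\infty$, and we identify the two.

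A word is *simple* if it has no double letters. A *triangle* in a simple word $w$ is a set $\tau$ of three consecutive positions with distinct letters. Deleting these positions gives the word $w\smallsetminus\tau$.

The points $a,b,c$ divide $\mathbb P^1_{\mathbb R}$ into three intervals. As $x$ increases from $-\infty$, the value $f(x)$ starts in the interval containing $s$ and passes to the adjacent interval at each simple marked point. Hence, the simple words of functions obey the following rule:

> (R) The letters already read determine the current interval, and the next letter is one of its two ends. In particular, a subword of the form $aba$ cannot occur.

**3.1.1. Proposition.** *If $w$ is simple, then $N(w)$ is connected or empty.*

**3.1.2. Proposition.** *Each space $N(w)$ is a smooth manifold. Let $\tilde w$ be obtained from $w$ by replacing one double letter, say $a^2$, with $aa$. If $N(\tilde w)$ is connected or empty, then so is $N(w)$.*

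These statements are proved in Subsections 3.2 and 3.3. Theorem 1.1.2 follows from them by induction on the number of double letters.

### 3.2. Proof of Proposition 3.1.1

Let $w$ have length $3n$, and let $N(w)\neq\varnothing$. Denote by $\mathcal U$ the set of triples in which each polynomial has $n$ distinct real roots. Common roots are allowed. Taking the roots of $p_a$ and $p_b$ for coordinates, we regard $\mathcal U$ as an open subset of $\mathbb R^{2n}$.

Let $\Omega\subset\mathbb R^{2n}$ be the open convex cone where these $2n$ roots are ordered as in $w$. On $\mathcal U\cap\Omega$ there are no common roots, so the word is locally constant. Hence $N(w)$ is a union of components of $\mathcal U\cap\Omega$. Let $M$ be one of them, and let $\bar M$ be its closure in $\mathcal U$. Every ball contained in $\mathcal U$ meets $\Omega$ in a convex set. Therefore:

> ($*$) $\bar M$ is open and closed in $\mathcal U\cap\bar\Omega$, and distinct components $M$ have disjoint closures in $\mathcal U$.

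At a point of $\bar M$, coinciding roots come in disjoint groups of three, and each group occupies a triangle of $w$. We say that these triangles are *collapsed*. By ($*$), any one of them can be opened within $\bar M$ while the others stay collapsed: just move its root of $p_a$ slightly.

We prove by induction on $n$ that *$N(w)$ is connected and every triangle of $w$ collapses at some point of its closure*. For $n=0$, the space is a point. Let $n\ge1$.

For a triangle $\tau$, let $Y_\tau$ be the set of triples $(x-\xi)q$, where $q\in N(w\smallsetminus\tau)$ and $\xi$ lies in the open gap between the marked points of $q$ from which $\tau$ was deleted. (This gap may be unbounded.) The set $Y_\tau$ lies in $\mathcal U\cap\bar\Omega$, and it is connected or empty by the induction hypothesis. It contains all points of $\bar M$ at which $\tau$ alone is collapsed. Thus, by ($*$), if $\tau$ collapses somewhere in $\bar M$, then $\varnothing\ne Y_\tau\subset\bar M$.

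The three steps below show that $w$ has a triangle and that every triangle collapses in $\bar M$. Then the closures of all components contain the same nonempty set $Y_\tau$. By ($*$), there is only one component, and the induction is complete.

**3.2.1.** *Some triangle collapses in $\bar M$.* Take $p\in M$ and a point $\xi$ to the left of all its roots. Consider the triples
$$p_t=(1-t)\,p+\frac tn\,(x-\xi)\,p',\qquad 0\le t\le1 .$$
If $F$ is a member of $p$, with the roots $r_i$, then the corresponding member $F_t$ of $p_t$ satisfies
$$\frac{F_t}{(x-\xi)F}=\frac{1-t}{x-\xi}+\frac tn\sum_{i=1}^n\frac1{x-r_i}.$$
For $0<t<1$, the right-hand side has $n+1$ poles with positive residues, and hence a zero between any two consecutive poles. So $p_t\in\mathcal U$. By Rolle's theorem, $p_1\in\mathcal U$ as well. The triple $p_1$ has the common root $\xi$, and the first triple $p_t$ with a common root belongs to $\bar M$.

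**3.2.2.** *If $\tau$ collapses in $\bar M$, then so does any triangle $\sigma$ disjoint from $\tau$.* Indeed, $\sigma$ is a triangle of $w\smallsetminus\tau$. By induction, the closure of $N(w\smallsetminus\tau)$ contains a triple $q$ at which $\sigma$ alone is collapsed. For $\xi$ in the gap left by $\tau$, the triple $(x-\xi)q$ lies in $\mathcal U$ and in the closure of $Y_\tau$. Hence it lies in $\bar M$.

**3.2.3.** *If $\tau$ collapses in $\bar M$, then so does any triangle $\sigma$ overlapping $\tau$.* If two triangles share only one position, then, by (R), the three positions centered at it also form a triangle. So it suffices to consider two triangles sharing two positions. Up to renaming the letters, they are the two triangles in the middle of $w=u\,abca\,v$. Deleting either of them gives the word $uav$.

Since one of the two collapses, there is a function $f_0\in N(uav)$. Let $q$ be its triple and $x_0$ the marked point of the displayed letter $a$. Take a short closed interval $I$ centered at $x_0$ that contains no poles, critical points, or other marked points of $f_0$. For $\xi$ in the middle half of $I$ and all sufficiently small $\eta>0$, consider
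$$f(x)=f_0(x)-\frac{\eta f_0'(x_0)}{x-\xi}.$$
Outside $I$, the marked points of $f_0$ persist. On $I$, the derivative of $f$ has constant sign, so $f$ runs monotonically over an interval close to $f_0(I)$ and makes one extra full turn around $\mathbb P^1_{\mathbb R}$. Hence the word of $f$ is $u\,abca\,v$ or $u\,acba\,v$. By (R), only one of these can be the word of a function, so it is $w$.

Thus, all these functions lie in one component of $N(w)$. As $\eta\to0$, their triples tend to $(x-\xi)q$. The first triangle is collapsed there if $\xi<x_0$, and the second one if $\xi>x_0$. So the closure of this component meets $Y_\tau\subset\bar M$. By ($*$), the component is $M$, and $\sigma$ collapses in $\bar M$. ∎

### 3.3. Proof of Proposition 3.1.2

The real rational functions of degree $n$ vanishing at $\infty$ form a manifold. Its tangent space at $f=U/V$ consists of all $R/V^2$ with $\deg R<2n$. Hence, for each real root $\xi$ of $W=U'V-UV'$, there is a tangent vector
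$$L_\xi=\frac{f'(x)}{x-\xi}.$$

Near $f\in N(w)$, each double marked point $x_i$ persists as a simple critical point, with some critical value $v_i$. The space $N(w)$ is locally given by the equations $v_i=\mathrm{const}$. For double points $x_i,x_j$, the derivative of $v_i$ along $L_{x_j}$ equals $L_{x_j}(x_i)$. This is $f''(x_i)\neq0$ if $i=j$, and $0$ otherwise. So the equations are independent and $N(w)$ is smooth. Moreover, changing one value $v_i$ in the appropriate direction splits $x_i$ into two real simple points. Therefore, $N(w)$ lies in the closure of $N(\tilde w)$.

Now let $f\in N(\tilde w)$. Let $x_1<\dots<x_m$ be its marked points, with $x_k,x_{k+1}$ the pair $aa$ in question, and put $\ell(f)=x_{k+1}-x_k$. The Wronskian of $p_a$ and $p_b$ is a nonzero multiple of $W$. So Rolle's theorem, applied to $p_a/p_b$, gives a root $\xi\in(x_k,x_{k+1})$ of $W$. The function $L_\xi$ vanishes at all double marked points, hence it is tangent to $N(\tilde w)$. Differentiating the equation $f(x_i)=\mathrm{const}$ at a simple point, or $f'(x_i)=0$ at a double one, we see that $L_\xi$ moves the marked points with the velocities $\dot x_i=1/(\xi-x_i)$. In particular,
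$$\dot x_{k+1}<\dots<\dot x_m<0<\dot x_1<\dots<\dot x_k.\tag{5}$$

Conditions (5) are open and convex. Hence a partition of unity gives a smooth vector field on $N(\tilde w)$ satisfying them everywhere. Rescale it so that $\dot\ell=-1$. Then all other gaps between consecutive marked points increase, and $|\dot x_i|<1$ for all $i$.

The marked points embed $N(\tilde w)$ in the cone $\{x_1<\dots<x_m\}$ as the closed subset given by (4). So the trajectory of $f$ exists for $0\le t<\ell(f)$ and converges to a function $r(f)\in N(w)$. The map $r$ is continuous, being the locally uniform limit, as $\theta\uparrow1$, of the maps that follow the trajectory of $f$ for the time $\theta\ell(f)$.

Finally, $r$ moves each marked point by at most $\ell(f)$. Hence, if $f\in N(\tilde w)$ tends to a point of $N(w)$, then $r(f)$ tends to the same point. Thus, the connected set $r(N(\tilde w))$ is dense in $N(w)$. ∎

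## 4. Deformations of curves

In this section, we pass from curves to rational functions and back, and prove Theorem 1.1.1.

### 4.1. Stretching

The function $\sin(\pi\psi/2)$ is real on $\partial H$ except where $\operatorname{Re}\psi=\pm2$. To make it real everywhere, we move these two lines to $\operatorname{Re}z=\pm3$. Define a quasiconformal homeomorphism $S$ of $\mathbb C$ by
$$S(z)=z\ \text{ if }|\operatorname{Re}z|\le1,\qquad S(z)=z+\operatorname{Re}z\mp1\ \text{ if }\pm\operatorname{Re}z\ge1 .$$
It preserves $\operatorname{Im}z$ and takes odd integers to odd integers.

We use the measurable Riemann mapping theorem in the following form [1]. For each measurable function $\mu$ on $H$ with $|\mu|\le k<1$, there is a unique quasiconformal homeomorphism $\chi_\mu$ of $\bar H$ with the Beltrami coefficient $\mu$ that fixes $0,1,\infty$. If $\mu_\nu\to\mu$ almost everywhere, with the same $k$, then $\chi_{\mu_\nu}\to\chi_\mu$ uniformly in the spherical metric.

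Let $T=S^{\pm1}$, let $\varphi$ be a nonconstant holomorphic function on $H$, and let $\mu$ be the Beltrami coefficient of $T\circ\varphi$. Then the function
$$T_*\varphi=T\circ\varphi\circ\chi_\mu^{-1}$$
is holomorphic, and $(S^{-1})_*S_*\varphi=\varphi$ by uniqueness. The Beltrami coefficient of $T$ is locally constant off two lines, whose preimage under $\varphi$ has measure zero. So locally uniform convergence of $\varphi$ implies convergence of $\mu$ almost everywhere, and $\chi_\mu$ depends continuously on $\varphi$.

### 4.2. The word of a curve

The connected group $SL_2(\mathbb R)$ acts on $\Sigma$. Let $C$ be as in Subsection 2.2, and choose one of its jumps. Interchanging $y_1$ and $y_2$ if necessary, we can assume that $\varepsilon=1$ for this jump. Then $\psi_C$ takes the value $-2+i$ at one of its points, and we move this point to $\infty$ by the action. We call the resulting curve *normalized* and put
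$$f_C=\sin\bigl(\tfrac\pi2\,S_*\psi_C\bigr).$$
From now on, $(a,b,c,s)=(1,-1,\infty,\cosh\frac\pi2)$.

**4.2.1. Lemma.** *The function $f_C$ is a real rational function with $f_C(\infty)=s$. It belongs to $N(w)$, where $w$ is formed as follows:*

- *each branch point gives a simple letter $\pm1$; the first of these is $1$, and the sign changes exactly across the zigzags;*
- *each jump between two letters $\varepsilon$ gives $\infty^2\,\varepsilon^2\,\infty^2$; for the jump containing $x=\infty$, the first of these three letters ends the word and the other two begin it.*

*Proof.* The finite boundary values of $S_*\psi_C$ lie on the real axis and on the lines $\operatorname{Re}z=\pm1,\pm3$. Hence $f_C$ is a continuous map $\bar H\to\mathbb P^1$, holomorphic in $H$ and real on $\partial H$. By reflection, it is a real rational function. Its value at $\infty$ is $\sin\frac\pi2(-3+i)=s$.

The preimages of $\pm1,\infty$ in $\bar H$ correspond to the points where $\psi_C=\pm1$, $\pm2$, or $\pm i\infty$. They are real by Lemma 2.2.1. Their order is given by Lemma 2.2.2, and $\sin(-3\varepsilon\pi/2)=\varepsilon$.

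It remains to find the multiplicities. The function $S\circ\psi_C$ maps a half-neighborhood of such a point homeomorphically onto a neighborhood of its image in, respectively, a quadrant with the vertex $\pm1$, a half-plane bounded by the line $\operatorname{Re}z=\pm3$, or a vertical strip of width $4$. The function $\sin(\pi z/2)$ doubles angles at odd integers and has period $4$. So the resulting angles are $\pi$, $2\pi$, $2\pi$, and the multiplicities are $1$, $2$, $2$. ∎

### 4.3. Proof of Theorem 1.1.1

**4.3.1.** Elements of $SL_2(\mathbb R)$ are realized by deformations, so we may move $C'$ and $C''$ by this group independently, changing $h$ accordingly. Normalize $C'$ at some jump and $C''$ at the image of this jump under $h$. Being isotopic to the identity, $h$ preserves the orientation of the base. Hence it matches the branch points of the two curves in their order on $\mathbb R$.

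We may also assume that $h$ preserves the direction of $y$ over the segment spanned by the branch points. If $d$ is even, this is automatic, since $h$ preserves the orientation of the torus $\Sigma_{\mathbb R}$. If $d$ is odd, we can apply to $C''$ the element $-1\in SL_2(\mathbb R)$, which acts by $y\mapsto-y$ and does not change $g$.

Since $h$ respects zigzags and jumps, Lemma 4.2.1 gives the same word $w$ for both curves. By Theorem 1.1.2, there is a path $f_t\in N(w)$ from $f_0=f_{C'}$ to $f_1=f_{C''}$.

**4.3.2.** The map $z\mapsto\sin(\pi z/2)$ is a covering of $\mathbb C\smallsetminus\{\pm1\}$ by the complement of the odd integers. The product $\bar H\times[0,1]$ remains simply connected when the marked points of all $f_t$ are removed, as they lie on the boundary. Hence, on this set, there is a continuous lift
$$f_t=\sin(\pi\varphi_t/2),\qquad\varphi_0=S_*\psi_{C'}.$$
The value $\varphi_t(\infty)=-3+i$ does not depend on $t$, so $\varphi_1=S_*\psi_{C''}$.

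At a marked point with $f_t=\pm1$, the lift extends continuously in $(x,t)$. Its value there is an odd integer, and so it is independent of $t$. At the poles of $f_t$, one has $|\operatorname{Im}\varphi_t|\to\infty$. Each interval of $\partial H$ between consecutive marked points is mapped by $\varphi_t$ into one component of the preimage of $\mathbb R\smallsetminus\{\pm1\}$, that is, into a real interval or a vertical ray. By continuity, this component is also independent of $t$.

Put $\psi_t=(S^{-1})_*\varphi_t$, and transport the marked points by the homeomorphisms $\chi_\mu$ used in this definition. Then $\psi_0=\psi_{C'}$ and $\psi_1=\psi_{C''}$. Each $\psi_t$ has the same values at the marked points as $\psi_0$, and it maps the intervals between them into the same lines as $\psi_0$ does. These lines are among the real axis and $\operatorname{Re}z=\pm1,\pm2$.

**4.3.3.** It follows that
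$$J_t=\sin^2(\pi\psi_t/2)$$
is a continuous family of maps $\bar H\to\mathbb P^1$, holomorphic in $H$ and real on $\partial H$. By reflection, it is a continuous family of real rational maps of the sphere. Their degree is constant, and it equals $6d$ by (3). The value $J_t(\infty)=-\sinh^2\frac\pi2$ is constant as well. We examine three fibers of $J_t$.

- *Poles.* They are marked points, so they move continuously without collisions. Their orders are therefore those of $J_0$, which are divisible by three.
- *Zeros.* In $H$, they have even order because $J_t$ is a square. Near a real zero, the boundary values of $\psi_t$ stay on the real axis (if $\psi_t=0$) or on a line $\operatorname{Re}z=\pm2$ (if $\psi_t=\pm2$). So $J_t$ does not change sign, and the order is even again.
- *Solutions of $J_t=1$.* Here $\psi_t$ is an odd integer, hence so is $S(\psi_t)$, and the point is marked. Thus, as for $t=0$, there are exactly $6d$ distinct solutions, all real.

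Consequently, $J_t=Q_t^2/P_t^3$, where $P_t,Q_t$ are real polynomials of degrees $2d,3d$ with the same leading coefficients as those of $C'$. They depend continuously on $t$, and $P_t^3-Q_t^2$ has $6d$ distinct real roots. We obtain a path of maximally inflected curves starting at $C'$.

Let $(P,Q)$ be the pair defining $C''$. By (3), one has $(P_1,Q_1)=(\rho^2P,\rho^3Q)$ for some real $\rho\ne0$. The sign of $Q_t$ at the first branch point is constant in $t$, and by 4.3.1 it is the same for $C'$ and $C''$. Hence $\rho>0$, and a rescaling of $y$ completes the path to a deformation $C_t$ from $C'$ to $C''$. This deformation matches the branch points in the same way as $h$.

**4.3.4.** It remains to construct $h_t$. Choose an isotopy of $\mathbb P^1_{\mathbb R}$ that starts at the identity, follows the branch points of $C_t$, and ends at the map induced by $h$. Locally, it lifts to homeomorphisms of the affine fibers that match the real roots: one can take piecewise affine maps, matching the real parts of all three roots near a branch point.

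The increasing homeomorphisms of a line that take one given finite set onto another form a convex set. So a partition of unity glues the local lifts to a path $h_t$ with $h_0=\mathrm{id}$ and $h_t(C'_{\mathbb R})=(C_t)_{\mathbb R}$. The maps $h_1$ and $h$ agree on the base and on the directions of the fibers, and both take $C'_{\mathbb R}$ to $C''_{\mathbb R}$. By the same convexity, they are joined by a segment of such maps, which we append to the path. ∎

### 4.4. Further remarks

The following example shows that Theorem 1.1.1 is false if $h$ is allowed to move $E_{\mathbb R}$.

Take distinct numbers $t_1,\dots,t_5$ close to $1$, and define $t_6\approx-\frac15$ by $\sum1/t_i=0$. The polynomial $\prod(t-t_i)$ has no linear term, so it is a quadratic polynomial in $(P,Q)=(t^2,t^3)$. Its quadratic part is close to $Q^2-4.8\,PQ+9P^2$. Hence it defines an ellipse, which meets the cusp $P^3=Q^2$ at the six points $(t_i^2,t_i^3)$.

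Run around this ellipse twice, taking for $(P,Q)$ an affine function of $(\cos4\theta,\sin4\theta)$, where $(\cos\theta:\sin\theta)\in\mathbb P^1_{\mathbb R}$. This gives a maximally inflected curve $C'$ with $d=2$. It has two zigzags of the same shape, separated by two pairs of ovals. Having genus four and five real components, $C'$ is an $M$-curve, hence of type I. Each of its two branch points with $Q<0$ is the common end of a zigzag and a jump, in the same order both times.

The image $C''$ of $C'$ under $(x,y)\mapsto(-x,-y)$ has zigzags of the same shape, but this order is reversed. If the ovals may cross $E_{\mathbb R}$, then an isotopy taking fibers to fibers carries $C'_{\mathbb R}$ to $C''_{\mathbb R}$. The resulting homeomorphism does not take jumps to jumps, so no deformation realizes it.
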